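\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\overline{W}}
\newcommand{\rob}{\mathrm{rob}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\heading}[1]{\vspace{1ex}\par\noindent{\bf\boldmath #1}}

\begin{document}

\title{Robust Satisfiability via Nilpotent Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f\colon K\to\R^n$ be piecewise linear on a finite simplicial complex. Franek and Kr\v c\'al proved that one can decide whether all continuous functions within distance $\alpha$ of $f$ have a root, provided that $\dim K\le 2n-3$, or $n\le2$, or $n$ is even. In the first two cases the time is polynomial for fixed $n$. We give a short proof of the full theorem.

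The problem is an extension problem for a subcomplex of $K$ itself, so the algorithm subdivides nothing. We then solve this extension problem directly, without the algorithms for Postnikov systems that the original proof calls. Classical theorems on simplicial groups turn it into equations in nilpotent groups, and these yield to linear algebra.
\end{abstract}

\section{Introduction}
When a system of equations is known only up to an error, one wants to know whether it has a solution whatever the error turns out to be. Franek and Kr\v c\'al~\cite{FK} determined the dimensions in which an algorithm can answer this question. Here we give a simpler proof of their main result, the decidability theorem.

\heading{The computational setting.}
We use the setting of~\cite{FK}. A finite simplicial complex $K$ is given by the list of all its simplices. A function $f\colon K\to\R^n$ is \emph{piecewise linear} (PL) if it is affine on each simplex; it is given by rational values at the vertices. Fix a norm $|\cdot|$ on $\R^n$ and put $\|f\|:=\max_K|f|$. An \emph{$\alpha$-perturbation} of $f$ is any continuous $g\colon K\to\R^n$ with $\|g-f\|\le\alpha$. The problem ROB-SAT asks, for $f$ and a rational $\alpha>0$, whether all $\alpha$-perturbations of $f$ have a root.

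The norm is accessed by an oracle that compares $|y|$ with a rational number for $y\in\Q^n$, and finds a point of a simplex where $|f|$ is minimal. We use it only to test whether $\min_\sigma|f|\ge\alpha$, once for each simplex $\sigma\in K$.

\heading{The algorithmic result.}
\begin{theorem}[Franek and Kr\v c\'al~\cite{FK}]\label{t:main}
Given the oracle, a single algorithm decides ROB-SAT for all PL functions $f\colon K\to\R^n$ such that
\begin{enumerate}
\item[(a)] $\dim K\le 2n-3$ or $n\le 2$, or
\item[(b)] $n$ is even and $\dim K$ is arbitrary.
\end{enumerate}
In case (a), it runs in polynomial time for each fixed $n$.
\end{theorem}

\heading{Our contribution.}
The original proof has a geometric part and an algorithmic part, and we replace both.
\begin{enumerate}
\item In~\cite{FK}, robustness is expressed as an extension problem on the curved pair $(\{|f|\le\alpha\},\{|f|=\alpha\})$. This is made combinatorial by a homeomorphism with a PL model, three rounds of subdivision and a simplicial approximation. We use instead the pair $(K,L)$, where $L$ consists of the simplices on which $|f|\ge\alpha$. One explicit formula shows that this loses nothing (Lemma~\ref{l:criterion}), and for a suitable model of the sphere the map on $L$ is already simplicial (Lemma~\ref{l:sphere}).

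\item In~\cite{FK}, the extension problem is passed to the algorithms of \cite{maps,polypost} and~\cite{Vok}, which rest on the computation of Postnikov systems by effective homology. We could stop after our two lemmas by quoting the same algorithms, but most of the total work lies in them. We replace them by Lemma~\ref{l:groups} for case~(a), and by Lemma~\ref{l:rational} and Gaussian elimination for case~(b).
\end{enumerate}
The only algorithms we quote are those for linear equations and linear programming. The topology we quote is classical and says nothing about computation. Its deepest item is Curtis' connectivity theorem of 1965, which tells us where to truncate a lower central series.

\heading{Undecidability.}
If $f$ has a root, let $\rob(f)$ be the supremum of those $\alpha\ge 0$ for which all $\alpha$-perturbations have one. Lemma~\ref{l:criterion} also shortens the proof of the companion result.
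\begin{theorem}[\cite{FK}]\label{t:undec}
Fix an odd $n\ge3$ and any norm. No algorithm, given a PL function $f\colon K\to\R^n$ with $\dim K=2n-2$, always selects a true statement from the pair ``$\rob(f)>0$'', ``$\rob(f)<1$''.
\end{theorem}
For this second theorem we simplify only the reduction. Like~\cite{FK}, we start from the undecidability theorem of~\cite{hard}.

\heading{Related work.}
The link between robust roots and extendability is due to~\cite{FK}. The easy direction of Lemma~\ref{l:criterion} is their argument, and our formula for the other direction adapts the stretching map in their undecidability proof. A streamlined criterion for strict perturbations, in terms of the set $\{|f|\ge\alpha\}$, appears in~\cite{persistence}. Franek, Kr\v c\'al and Wagner~\cite{FKW} avoid subdivision by using the subcomplex spanned by the \emph{vertices} with $|f|\ge\alpha$, which determines the robustness approximately.

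Studying homotopy groups through the lower central series of a free simplicial group is Curtis' idea~\cite{Curtis}. Kan's loop group has been used in algorithms together with effective homology, for instance in~\cite{FFWZ}. Lemma~\ref{l:groups} is a variant of the computation of equalizers in nilpotent groups by Myasnikov, Nikolaev and Ushakov~\cite{MNU}, and uses the same standard induction on the class. For odd spheres, Vok\v r\'inek~\cite{Vok} also ends with a search through finitely many residue classes, which he obtains from an action on Postnikov stages. Manin~\cite{Manin} extended that method to rational H-spaces. In our proof the finiteness comes from clearing the denominators of a polynomial. We know of no earlier solution of these extension problems by nilpotent quotients.

\heading{Open problems.}
We make no claim of practical efficiency. In case~(a) the degree of our polynomial bound grows very fast with $n$, and in case~(b) we prove no time bound. It would be interesting to know whether much smaller quotients of the groups below would suffice.

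\section{Topological and algebraic preliminaries}
\heading{Extending maps.}
Let $L$ be a subcomplex of $K$. By the homotopy extension property, whether $u\colon L\to Y$ extends to $K$ depends only on the homotopy class of $u$. A map $\iota\colon Y\to M$ is \emph{$m$-connected} if it is bijective on $\pi_i$ for $i<m$ and surjective on $\pi_m$. If so, and $\dim K\le m$, then $u$ extends iff $\iota u$ does (apply \cite[Lemma~4.6]{Hatcher} to the mapping cylinder).

A complex with ordered vertices is regarded as a simplicial set. A simplicial map into a Kan complex extends continuously iff it extends simplicially. A Kan fibration with contractible fibres has the lifting property for all inclusions of simplicial sets~\cite[Chapter~I]{GJ}.

\heading{Simplicial groups.}
A simplicial group is a Kan complex. It is \emph{free} if it is free in each degree, with bases closed under the degeneracies. We need two constructions, both given by explicit formulas; see \cite[Chapter~V]{GJ} and~\cite{May}.
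\begin{itemize}
\item (Milnor) For a pointed connected simplicial set $Y$, let $FY$ be the free simplicial group generated by the simplices of $Y$, with the base point set to~$1$. The map $Y\to FY$ is a model of the suspension map $Y\to\Omega\Sigma Y$. If $Y\simeq S^d$, it is therefore $(2d-1)$-connected, by Freudenthal's theorem. The map from $Y$ to the abelianization of $FY$ induces the Hurewicz homomorphism $\pi_*Y\to\tilde H_*Y$.

\item (Kan) A simplicial group $G$ has a classifying Kan complex $\W G$, with $(\W G)_k=G_{k-1}\times\dots\times G_0$ and $\pi_{i+1}\W G=\pi_iG$. Its face maps are built from the faces and the multiplication of $G$. If $A\subseteq G$ is central, then the simplicial abelian group $\W A$ acts on $\W G$ by entrywise multiplication, and $\W G\to\W(G/A)$ is a Kan fibration with fibre $\W A$.

If $Y$ has one vertex, its loop group $GY$ is a free simplicial group with basis $Y_{k+1}\setminus s_0Y_k$ in degree $k$. There is a natural weak equivalence $Y\to\W GY$, and $\pi_i$ of the abelianization of $GY$ is $H_{i+1}Y$.
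\end{itemize}
Write $\Gamma_1G=G$ and $\Gamma_{j+1}G=[\Gamma_jG,G]$ for the lower central series, taken degreewise if $G$ is simplicial. We abbreviate $G/\Gamma_jG$ to $G/\Gamma_j$.

\begin{theorem}[Curtis~\cite{Curtis}; see also the introduction of~\cite{IRS}]\label{t:curtis}
If $G$ is a connected free simplicial group, then $\pi_i(\Gamma_rG)=0$ for $i\le\log_2r$.
\end{theorem}
Hence for $r=2^m$ both $G\to G/\Gamma_r$ and $\W G\to\W(G/\Gamma_r)$ are $m$-connected.

\heading{Free nilpotent groups.}
Let $\Phi$ be the free group on $g_1,\dots,g_q$. By the theorems of Magnus and Witt~\cite[Chapter~5]{MKS}, the rule $g_i\mapsto1+X_i$ embeds $\Phi/\Gamma_r$ in the units of the ring of noncommutative integer polynomials in $X_1,\dots,X_q$ modulo terms of degree $\ge r$. A group element $1+u$ lies in $\Gamma_j$ iff $u$ has no terms of degree $<j$. For $j<r$, the terms of degree $j$ identify $\Gamma_j\Phi/\Gamma_{j+1}\Phi$ naturally with $\Lie^j(\Phi/\Gamma_2)$. Here $\Lie^j(B)\subseteq B^{\otimes j}$ is the image of the map
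\[
\rho(u_1\otimes\dots\otimes u_j):=[\dots[u_1,u_2],\dots,u_j],\qquad [u,v]=u\otimes v-v\otimes u,
\]
which satisfies the Dynkin--Specht--Wever identity $\rho^2=j\rho$.

We store group elements as truncated polynomials. Homomorphisms then act by substitution, and
\begin{equation}\label{e:power}
(1+u)^k=\sum_{i<r}\binom ki u^i\qquad(k\in\Z).
\end{equation}
A product $(1+u_1)\cdots(1+u_t)$ expands into at most $(t+1)^r$ nonzero terms, each with fewer than $r$ factors. So for fixed $r$, homomorphisms and products of powers with binary exponents can be evaluated in polynomial time, even when $q$ and $t$ vary.

\section{Decidability}
\heading{Reduction to the extension problem.}
Given $f$ and $\alpha$, the oracle lets us list the subcomplex
\[
L:=\{\sigma\in K:\ |f(x)|\ge\alpha\text{ for all }x\in\sigma\}.
\]

\begin{lemma}[Subcomplex criterion]\label{l:criterion}
Some $\alpha$-perturbation of $f$ has no root iff $f|_L$ extends to a map $K\to\R^n\setminus\{0\}$.
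\end{lemma}
\begin{proof}
Let $g$ be an $\alpha$-perturbation with no root. On $L$ we have $|f+t(g-f)|\ge(1-t)\alpha>0$ for $0\le t<1$. Thus $f|_L$ is homotopic to $g|_L$ in $\R^n\setminus\{0\}$, and so it extends.

Conversely, let $h\colon K\to\R^n\setminus\{0\}$ extend $f|_L$. Choose a point $b_\sigma$ in the relative interior of each simplex $\sigma$, with $|f(b_\sigma)|<\alpha$ whenever $\sigma\notin L$. Let $\beta\in[0,\alpha)$ bound these finitely many values. Each $x\in K$ is uniquely a convex combination $\sum t_\sigma b_\sigma$ supported on a chain of faces, and the $t_\sigma$ are continuous in $x$. Collecting the terms with $\sigma\in L$ and those with $\sigma\notin L$ gives
\[
x=sy+(1-s)z,\qquad s=\sum_{\sigma\in L}t_\sigma .
\]
The point $y$ is defined and continuous where $s>0$, and $z$ where $s<1$; terms with coefficient $0$ are omitted. Both lie in the largest simplex of the chain, where $f$ is affine. Moreover $y\in L$, and $|f(z)|\le\beta$ by convexity of the norm. For $0<\delta<1$ put
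\[
g(x):=\begin{cases}
s\,f(y)&\text{if }s\ge\delta,\\[2pt]
\delta\,h\big(\frac s\delta\,y+(1-\frac s\delta)\,z\big)&\text{if }s\le\delta.
\end{cases}
\]
The formulas agree for $s=\delta$ because $h(y)=f(y)$, and the second is continuous at $s=0$ because $y$ is bounded. So $g$ is continuous, and it has no root. In the first case $|f(x)-g(x)|=(1-s)|f(z)|\le\beta$. In the second, $|f(x)-g(x)|\le\beta+\delta(\|f\|+\|h\|)$, which is at most $\alpha$ for small $\delta$.
\end{proof}

For $n=1$, the extension exists iff no component of $K$ contains two vertices of $L$ where $f$ has opposite signs. This settles that case, and from now on $n\ge2$.

\heading{Realization of the sphere.}
Let $V$ consist of the vertices of $L$ and $2n$ new vertices. Define $\lambda\colon V\to\R^n\setminus\{0\}$ to be $f$ on the former and to send the latter to the coordinate vectors $\pm e_i$. Let $T$ be the complex of all $S\subseteq V$ with $0\notin\operatorname{conv}\lambda(S)$. Then $L\subseteq T$, and $\lambda$ extends linearly to a map $\lambda\colon T\to\R^n\setminus\{0\}$ with $\lambda|_L=f|_L$.

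\begin{lemma}\label{l:sphere}
The map $\lambda$ is a homotopy equivalence.
\end{lemma}
\begin{proof}
The open half-spaces $\{u:\langle u,\lambda(v)\rangle>0\}$, $v\in V$, cover $\R^n\setminus\{0\}$. By the separation theorem their nerve is $T$. Their intersections are convex, so $T\simeq S^{n-1}$ by the nerve theorem~\cite[Corollary~4G.3]{Hatcher}. For $u\ne0$, let $\mu(u)\in T$ have barycentric coordinates proportional to $\max(\langle u,\lambda(v)\rangle,0)$. Then $\langle u,\lambda\mu(u)\rangle>0$, so $\lambda\mu$ is homotopic to the identity along straight lines. Hence $\lambda$ has degree $\pm1$.
\end{proof}

\heading{The equations.}
Order the vertices of $K$ and the new vertices. Suppose that $\iota\colon T\to M$ is an $m$-connected simplicial map to a Kan complex, with $m\ge\dim K$. By the two lemmas, some $\alpha$-perturbation of $f$ has no root iff $\iota|_L$ extends to a simplicial map $K\to M$. Such an extension is a choice of $x_\sigma\in M_{\dim\sigma}$, for each $\sigma\in K$, satisfying
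\begin{equation}\label{e:system}
\begin{aligned}
\partial_ix_\sigma&=x_{\partial_i\sigma}&&\text{for each facet $\partial_i\sigma$ of each }\sigma\in K,\\
x_\sigma&=\iota(\sigma)&&\text{for each }\sigma\in L.
\end{aligned}
\end{equation}
It remains to choose $M$ so that we can decide whether \eqref{e:system} has a solution.

\heading{The algorithm in the stable range.}
Here $M$ will be a simplicial group, and the following lemma will apply.

\begin{lemma}\label{l:groups}
Let $P$ and $Q$ be finite products of groups $\Phi/\Gamma_r$, with each $\Phi$ free of finite rank. Given $c\in Q$ and homomorphisms $a,b\colon P\to Q$, specified on the generators, we can decide whether $a(x)=c\,b(x)$ for some $x\in P$. For fixed $r$ the time is polynomial.
\end{lemma}
\begin{proof}
Put $\varepsilon(x):=b(x)^{-1}c^{-1}a(x)$ and $\theta(h):=b(h)^{-1}a(h)$. Then
\begin{equation}\label{e:cocycle}
\varepsilon(xh)=b(h)^{-1}\varepsilon(x)\,b(h)\cdot\theta(h),
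\end{equation}
and the same identity holds with $\theta$ in place of $\varepsilon$. Let $S_j:=\varepsilon^{-1}(\Gamma_jQ)$ and $H_j:=\theta^{-1}(\Gamma_jQ)$. Then $H_j$ is a subgroup, and $S_j=xH_j$ for every $x\in S_j$. We have $S_1=H_1=P$, and we must decide whether $S_r\neq\emptyset$.

Suppose we have $x\in S_j$ and generators $h_1,\dots,h_t$ of $H_j$, where $j<r$. For $w\in\Gamma_jQ$, let $\overline w$ be the integer vector of its coefficients of degree $j$. The map $w\mapsto\overline w$ is a conjugation-invariant homomorphism with kernel $\Gamma_{j+1}Q$. By \eqref{e:cocycle}, $h\mapsto\overline{\theta(h)}$ is a homomorphism on $H_j$ with kernel $H_{j+1}$, and $\overline{\varepsilon(xh)}=\overline{\varepsilon(x)}+\overline{\theta(h)}$. So $S_{j+1}\ne\emptyset$ iff the linear system
\[
k_1\overline{\theta(h_1)}+\dots+k_t\overline{\theta(h_t)}=-\overline{\varepsilon(x)}
\]
has a solution $k\in\Z^t$. If it has none, we stop. Otherwise $xh^k\in S_{j+1}$, where $h^k:=h_1^{k_1}\cdots h_t^{k_t}$.

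The group $H_{j+1}$ is generated by $[H_j,H_j]$ and the elements $h^\ell$, with $\ell$ running through a basis of the integer solutions of the homogeneous system. Since $\Gamma_rP=1$, the group $[H_j,H_j]$ is generated by the iterated commutators $[\dots[h_{i_1},h_{i_2}],\dots,h_{i_s}]$ with $2\le s<r$. There are at most $rt^r$ of them.

The solution $k$ and the basis can be found in polynomial time~\cite[Chapter~5]{Schrijver}. For fixed $r$, each round thus takes time polynomial in the size of its input, and there are at most $r-1$ rounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(a)]
Choose a base vertex of $T$ and take the natural map
\[
\iota\colon T\to FT\to M:=FT/\Gamma_r .
\]
For $n\ge3$, put $m:=2n-3$ and $r:=2^m$. Since $T\simeq S^{n-1}$, the first arrow is $m$-connected by Freudenthal's theorem and the second by Theorem~\ref{t:curtis}.

For $n=2$ we have $\pi_i(S^1)=0$ for $i\ge2$, so simplices of dimension at least $3$ never obstruct an extension. Replace $K$ and $L$ by their $2$-skeleta and put $m:=r:=2$. Then $\iota$ is a weak equivalence, because the Hurewicz homomorphism of $S^1$ is an isomorphism in all degrees.

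In both cases $T$ has at most $|V|^{k+1}$ simplices of dimension $k$, degenerate ones included. For fixed $n$ and $k\le m$, linear programming lists them in polynomial time, and so $M_k$ is a free nilpotent group of polynomial rank. Let $P:=\prod_{\sigma\in K}M_{\dim\sigma}$, and let $Q$ have one factor $M_k$ for each equation of \eqref{e:system} between $k$-simplices. Face maps and projections are homomorphisms, so \eqref{e:system} has the form $a(x)=c\,b(x)$. Now apply Lemma~\ref{l:groups}.
\end{proof}

\heading{The algorithm for even $n$.}
Let $n\ge4$ be even, $m:=\max(\dim K,1)$ and $r:=2^m$. Collapse a spanning tree of $T$ to obtain a simplicial set $Y\simeq S^{n-1}$ with one vertex. Its loop group $G:=GY$ is connected, so by Theorem~\ref{t:curtis} the map
\[
\iota\colon T\to Y\to\W G\to M:=\W(G/\Gamma_r)
\]
is $m$-connected. Put $A_j:=\Gamma_jG/\Gamma_{j+1}G$.

We write \eqref{e:system} in coordinates. For each $k<m$ and $j<r$, choose elements of $\Gamma_jG_k$ that form a basis of $(A_j)_k$, for instance the basic commutators, and say that they have \emph{weight} $j$. Each element of $G_k/\Gamma_r$ is uniquely a product of integer powers of these elements, taken in a fixed order of nondecreasing weight. The exponents are its coordinates.

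By \eqref{e:power}, the coefficients of the corresponding truncated polynomial are rational polynomials in the coordinates. Conversely, the coordinates are rational polynomials in the coefficients: once the factors of weight $<j$ are cancelled, the coordinates of weight $j$ depend linearly on the coefficients of degree~$j$. So products and face maps are given in coordinates by computable rational polynomials.

Let the vector $\xi_j$ collect the coordinates of weight $j$ of all entries of all $x_\sigma$. Modulo $\Gamma_{j+1}$, write $x_\sigma=x'_\sigma x''_\sigma$, where $x'_\sigma$ contains the factors of weight $<j$ and $x''_\sigma\in\W A_j$ those of weight $j$. As $A_j$ is central in $G/\Gamma_{j+1}$, we have $\partial_ix_\sigma=\partial_ix'_\sigma\cdot\partial_ix''_\sigma$. The last factor only adds a linear function of $\xi_j$ to the coordinates of weight $j$. Comparing these coordinates therefore turns \eqref{e:system} into a triangular system over the integers,
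\begin{equation}\label{e:triangular}
D_j\,\xi_j=p_j(\xi_1,\dots,\xi_{j-1}),\qquad 1\le j<r,
\end{equation}
with computable constant matrices $D_j$ and rational polynomial maps $p_j$. The parity of $n$ is used only in the next lemma.

\begin{lemma}\label{l:rational}
Let $2\le j<r$. If integer vectors $\xi_1,\dots,\xi_{j-1}$ satisfy the first $j-1$ equations of \eqref{e:triangular}, then the $j$th has a rational solution $\xi_j$.
\end{lemma}
\begin{proof}
We first show that $A_j\otimes\Q$ is contractible. The simplicial vector space $B:=A_1\otimes\Q$ has $\pi_iB=H_{i+1}(Y;\Q)$. This is $\Q$ in the even degree $i=n-2$ and zero otherwise. By the Eilenberg--Zilber and K\"unneth theorems, $\pi_*(B^{\otimes j})=(\pi_*B)^{\otimes j}$, where permutations of the factors act with the usual graded signs. As $n-2$ is even, they all act as the identity. The map $\rho$ is a signed sum of permutations whose signs add up to zero, so it acts as zero on $\pi_*(B^{\otimes j})$. But $\rho/j$ is a retraction of $B^{\otimes j}$ onto $\Lie^j(B)=A_j\otimes\Q$. Hence $\pi_*(A_j\otimes\Q)=0$.

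Now allow the coordinates of weight $j$ in $G/\Gamma_{j+1}$ to be rational. That is, form the simplicial group
\[
G':=\big(G/\Gamma_{j+1}\times(A_j\otimes\Q)\big)\big/\{(a,-a):a\in A_j\},
\]
a central extension of $G/\Gamma_j$ by $A_j\otimes\Q$. The Kan fibration $\W G'\to\W(G/\Gamma_j)$ has the contractible fibre $\W(A_j\otimes\Q)$. The vectors $\xi_1,\dots,\xi_{j-1}$ define a simplicial map $K\to\W(G/\Gamma_j)$, and $\iota$ provides a lift of it to $\W G'$ over $L$. This lift extends over $K$. The derivation of the $j$th equation of \eqref{e:triangular} applies unchanged to $G'$, so the coordinates of weight $j$ of the extended lift solve it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(b)]
The case $n=2$ is part of (a), so let $n\ge4$. We must decide whether \eqref{e:triangular} has an integer solution. If its first equation, which is linear, has no rational solution, the answer is no. Assume it has one.

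Gaussian elimination on $D_j$ selects some entries $t_j$ of $\xi_j$ as free variables. It also gives a rational linear map $R_j$ with this property: whenever $D_j\xi_j=w$ is solvable over $\Q$, its unique solution with free variables $t_j$ is $R_j(t_j,w)$. For $t=(t_1,\dots,t_{r-1})$ define recursively
\[
\xi_j(t):=R_j\big(t_j,\ p_j(\xi_1(t),\dots,\xi_{j-1}(t))\big).
\]
This gives a computable polynomial map $\xi(t)$ with rational coefficients.

Every integer solution of \eqref{e:triangular} equals $\xi(t)$, where $t$ is the integer vector of its free variables. Conversely, if $\xi(t)$ is integral, then it solves \eqref{e:triangular}, by induction on $j$ and Lemma~\ref{l:rational}. So the question is whether $\xi(t)$ is integral for some integer vector $t$. Let $N$ be a common denominator of the coefficients of $\xi$. Integrality of $\xi(t)$ depends only on $t$ modulo $N$, and we try all residues.
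\end{proof}

\section{Undecidability}
Fix an odd $n\ge3$. Let $\Sigma\subseteq\R^n$ be the boundary of the cross polytope, scaled by an integer so that $|y|\ge1$ on $\Sigma$. By \cite[Theorem~1.1(a)]{hard}, it is undecidable whether a simplicial map $\varphi\colon A\to\Sigma$, given on a subcomplex $A$ of a finite $(2n-2)$-dimensional complex $X$, extends continuously to $X$.

\begin{proof}[Proof of Theorem~\ref{t:undec}]
We may assume $A\ne X$. Let $K$ be the barycentric subdivision of $X$, and let $f$ be the PL function equal to $\varphi$ at the vertices lying in $A$ and to $0$ at the others. A simplex of $K$ either lies in $A$, where $f=\varphi$, or has a vertex at which $f$ vanishes. So for every $\alpha\in(0,1]$, the complex $L$ has underlying space $A$. As $\Sigma$ is a retract of $\R^n\setminus\{0\}$, Lemma~\ref{l:criterion} gives $\rob(f)=0$ if $\varphi$ extends and $\rob(f)\ge1$ if it does not. Exactly one of the two statements in the theorem is therefore true, and selecting it would decide extendability.
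\end{proof}

\end{document}
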